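\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\<{\langle}\def\>{\rangle}
\def\R{\mathbb{R}}\def\S{\mathbb{S}}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\tr{\operatorname{tr}}\def\rank{\operatorname{rank}}
\def\eps{\varepsilon}

\begin{document}

\centerline{\Large\bf Stochastic equations of non-negative definite}
\smallskip
\centerline{\Large\bf matrix processes with jumps}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\narrower\noindent\textit{Abstract.} We prove strong existence and pathwise uniqueness for the $n\times n$ Wishart equation in the regime where the solution hits the boundary of the cone. The result holds for every parameter $\delta\ge n-1$ and every initial matrix of rank at least $n-1$. It extends to equations with Lipschitz drift and jumps, including those of non-degenerate affine processes. For $\delta\ge n$ the initial matrix can be arbitrary, because the square root of the solution is a contraction in mean square. Some restriction is necessary: for each integer $\delta\ge4$ and all large $n$, the equation started from zero has a weak solution, unique in law, but no strong solution. Our uniqueness criterion also settles Swart's equation on the unit ball for all values of its parameter.\par}

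\section{Introduction}

The noise of a process confined to a cone has to degenerate at the boundary, and in the standard models it does so like a square root. On the half line this is covered by the theorem of Yamada and Watanabe (1971). Dawson and Li (2006) and Fu and Li (2010) added jumps, and obtained continuous state branching processes with immigration (CBI-processes) as strong solutions of stochastic equations. Li and Mytnik (2011) weakened the continuity conditions, and Barczy \textit{et al.}\ (2015a) treated the orthant. These proofs estimate the first moment of the difference of two solutions, one coordinate at a time.

That method does not apply on the cone $\S_+$ of non-negative definite $n\times n$ matrices. The basic example there is the \textit{Wishart equation}
\begin{equation}\label{1.1}
dX(t)=\sqrt{X(t)}\,dB(t)+dB(t)^\top\sqrt{X(t)}+\delta I\,dt,\qquad X(0)=x,
\end{equation}
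where $\{B(t)\}$ is an $n\times n$ matrix of independent Brownian motions. It was introduced by Bru (1991). Its weak theory is complete. A solution in $\S_+$ exists if and only if either $\delta\ge n-1$, or $\delta$ is an integer and $\rank x\le\delta$; the solution is then unique in law. See Graczyk \textit{et al.}\ (2018). The matrix analogues of CBI-processes are the affine processes on $\S_+$, which were characterized by Cuchiero \textit{et al.}\ (2011).

Much less is known about strong solutions. If $\delta\ge n+1$ and $x$ is non-singular, the solution stays in the interior of the cone, where the coefficients are smooth. This gives the strong solution of Bru (1991), which Mayerhofer \textit{et al.}\ (2011) extended to jump diffusions. For $n-1<\delta<n+1$ the boundary is reached. Graczyk and Ma\l ecki (2013) proved pathwise uniqueness for the equations of the eigenvalues and eigenvectors. Those equations are driven by a rotation of $B$ that depends on the solution, so they do not decide the question for (\ref{1.1}). To our knowledge that question has remained open for every $n\ge2$.

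The same difficulty appears in a simpler equation on the unit ball of $\R^n$:
\begin{equation}\label{1.2}
dx(t)=\sqrt{2(1-|x(t)|^2)}\,dB(t)-c\,x(t)\,dt .
\end{equation}
Pathwise uniqueness was proved by Swart (2002) for $c=0$ and $c\ge1$, and by DeBlassie (2004) for $c>2(\sqrt2-1)$. See also Larsson and Pulido (2017).

In this paper we prove the following about (\ref{1.1}).
\begin{itemize}
\item If $\delta\ge n-1$ and $\rank x\ge n-1$, there is a pathwise unique strong solution. The same holds with a general non-singular volatility matrix, a locally Lipschitz drift and state-dependent jumps (Theorem~\ref{t4.1}).
\item If $\delta\ge n$, this is true for every $x\in\S_+$. Moreover, two solutions with the same noise satisfy
\[
\E\big[|\sqrt{X(t)}-\sqrt{X'(t)}|^2\big]\le|\sqrt{x}-\sqrt{x'}|^2
\]
in the Hilbert--Schmidt norm (Theorem~\ref{t4.3}).
\item If $\delta\ge4$ is an integer, $n$ is large and $x=0$, there is no strong solution (Theorem~\ref{t5.3}).
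\end{itemize}
The process in the last statement is the classical one, $V(t)^\top V(t)$ for a $\delta\times n$ Brownian matrix $V$. We also obtain pathwise uniqueness for (\ref{1.2}) for all $c\ge0$. We do not decide all the cases of (\ref{1.1}) in which both $\delta<n$ and $\rank x<\min(\delta,n-1)$. The third statement shows that the answer there is not always positive.

The three results have different proofs. The first does not use a Gronwall inequality. We show that two solutions started together reach distance $\eps$ by time $t$ with probability $O(t^{1/3})$, uniformly in $\eps$, and apply this bound at the moment they separate. The second rests on an inequality of Araki and Yamagami (1981) for absolute values of matrices, together with the fact that $B$ and $B^\top$ have the same law. The third comes from a positive Lyapunov exponent in logarithmic time. The use of the logarithm of a distance to detect instability of the diagonal is familiar from Baxendale and Stroock (1988).

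Section~2 contains weak existence and shows that matrices of rank at most $n-2$ are not reached. The criterion for pathwise uniqueness is proved in Section~3. Strong solutions are constructed in Section~4, and the counterexample is given in Section~5. Section~6 collects applications.

All filtrations satisfy the usual hypotheses, and $n\ge2$. We write $\S$ for the symmetric $n\times n$ matrices, $\<a,b\>=\tr(a^\top b)$, $|a|=\<a,a\>^{1/2}$, and $\|a\|$ for the operator norm. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries and weak solutions}

Let $\mu(du)$ be a $\sigma$-finite measure on a complete separable metric space $U$. Let $\{B(t)\}$ be an $n\times n$ $(\mathscr F_t)$-Brownian motion and $N(ds,du)$ an independent $(\mathscr F_t)$-Poisson random measure with intensity $ds\,\mu(du)$. Given a matrix $Q$ and Borel maps $b:\S_+\to\S$ and $g:\S_+\times U\to\S_+$, we consider
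\begin{align}\label{2.1}
X(t)=x&+\int_0^t\sqrt{X(s)}\,dB(s)Q+\int_0^tQ^\top dB(s)^\top\sqrt{X(s)}\nonumber\\
&+\int_0^tb(X(s))ds+\int_0^t\int_Ug(X(s-),u)N(ds,du).
\end{align}
A \textit{solution} is an adapted c\`adl\`ag process in $\S_+$ satisfying (\ref{2.1}). It is \textit{strong} if it is adapted to the augmented filtration of $(B,N)$. Our conditions are:
\begin{itemize}
\item[(2.a)] $Q$ is non-singular, and $v^\top b(x)v\ge(n-1)|Qv|^2$ whenever $x\in\S_+$, $v\in\R^n$ and $xv=0$;
\item[(2.b)] for each $m\ge1$ there is a constant $K_m$ such that, for $|x|,|y|\le m$,
\[
|b(x)-b(y)|+\int_U|g(x,u)-g(y,u)|\mu(du)\le K_m|x-y|;
\]
\item[(2.c)] $|b(x)|+\int_U|g(x,u)|\mu(du)\le K(1+|x|)$ for some constant $K$.
\end{itemize}
The generator of (\ref{2.1}) is
\[
Af(x)=A_0f(x)+\<\nabla f(x),b(x)\>+\int_U[f(x+g(x,u))-f(x)]\mu(du).
\]
Here $A_0$ is the second order part, whose coefficients are linear in $x$.

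We shall use two standard facts. First, a solution of the martingale problem yields a weak solution; see Ikeda and Watanabe (1989, Section~II.7) and Kurtz (2011). Second, weak existence and pathwise uniqueness imply the existence of a strong solution; see Barczy \textit{et al.}\ (2015b) for equations with jumps.

If symmetric matrices $x$ and $y$ have orthonormal eigenvectors $v_i$ and $w_j$ with eigenvalues $\lambda_i$ and $\lambda_j'$, then $|f(x)-f(y)|^2=\sum_{i,j}[f(\lambda_i)-f(\lambda'_j)]^2(v_i^\top w_j)^2$. Hence
\begin{equation}\label{2.2}
|f(x)-f(y)|\le L|x-y|
\end{equation}
whenever $f$ is $L$-Lipschitz on the union of the two spectra.

\begin{proposition}\label{p2.1}
Under conditions (2.a,b,c), equation (\ref{2.1}) has a weak solution for every $x\in\S_+$. For any solution and any stopping time $\tau$,
\begin{equation}\label{2.3}
\E[1+\tr X(t\wedge\tau)]\le(1+\tr x)e^{Ct},\qquad t\ge0.
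\end{equation}
\end{proposition}

\proof Let $f$ be the restriction to $\S_+$ of a function in $C_c^\infty(\S)$. Then $Af$ is continuous. It has compact support, because jumps increase the trace. Suppose that $f$ attains its maximum over $\S_+$ at $x$. We claim that $Af(x)\le0$. This is clear if $x$ is non-singular.

Otherwise write $x=V^\top V$ with $V$ of size $(n-1)\times n$, and let $\{W(t)\}$ be a Brownian matrix of that size. It\^o's formula for $f((V+W(t)Q)^\top(V+W(t)Q))\le f(x)$ gives
\[
A_0f(x)+(n-1)\<\nabla f(x),Q^\top Q\>\le0.
\]
By (2.a), the matrix $b(x)-(n-1)Q^\top Q$ is non-negative on $\ker x$. So it lies in the tangent cone of $\S_+$ at $x$, and its product with $\nabla f(x)$ is non-positive. The jump term is non-positive too. This proves the claim.

Take $\chi\in C_c^\infty(\R)$ equal to one near zero, and put $f_m(x)=\chi(\tr x/m)$. By (2.c), $f_m\to1$ and $Af_m\to0$ boundedly and pointwise. Theorems~4.5.4 and~4.3.8 of Ethier and Kurtz (1986) now give a solution of the martingale problem with paths in $\S_+$. Finally $A(1+\tr x)\le C(1+\tr x)$, so (\ref{2.3}) follows by localization and the lemmas of Gronwall and Fatou. \qed

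The next proof is an instance of McKean's argument, which Bru (1991) and Mayerhofer \textit{et al.}\ (2011) applied to the determinant.

\begin{proposition}\label{p2.2}
Suppose that conditions (2.a,b,c) hold and $\rank x\ge n-1$. Then any solution of (\ref{2.1}) satisfies $\P\{\rank X(t)\ge n-1$ for all $t\ge0\}=1$.
\end{proposition}

\proof The process $(Q^\top)^{-1}XQ^{-1}$ has the same rank as $X$. Its generator has the same form, with $Q=I$ and with coefficients satisfying (2.a,b,c). So we may assume $Q=I$. Let $\lambda_i$ and $v_i$ be the eigenvalues and orthonormal eigenvectors of $x\in\S_+$, and set
\[
F(x)=\sum_{i<j}\log(\lambda_i+\lambda_j).
\]
This is the logarithm of a polynomial in the entries of $x$. It is finite and smooth exactly where $\rank x\ge n-1$.

Write $F_i=\partial F/\partial\lambda_i=\sum_{l\ne i}(\lambda_i+\lambda_l)^{-1}$. When the eigenvalues are distinct, the usual second order perturbation formula gives
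\begin{align*}
A_0F+(n-1)\sum_iF_i
&=\sum_i2\lambda_i\frac{\partial F_i}{\partial\lambda_i}+\sum_{i\ne j}\frac{2\lambda_i}{\lambda_i-\lambda_j}F_i\\
&=\sum_{i<j}\sum_{l\ne i,j}\frac{2\lambda_l}{(\lambda_i+\lambda_l)(\lambda_j+\lambda_l)}\ge0.
\end{align*}
Indeed, the first sum on the right equals $-\sum_{i<j}2/(\lambda_i+\lambda_j)$, and is cancelled by the terms $l=j$ of the second. The inequality extends by continuity to multiple eigenvalues.

Applying (2.a) at the point $x-\lambda_iv_iv_i^\top$ and using (2.b), we get $v_i^\top b(x)v_i\ge n-1-K_m\lambda_i$ for $|x|\le m$. Therefore
\[
A_0F(x)+\<\nabla F(x),b(x)\>\ge-K_m\sum_i\lambda_iF_i=-K_mn(n-1)/2,\qquad|x|\le m.
\]
Jumps do not decrease $F$, since they do not decrease any of the ordered eigenvalues.

Let $\tau$ be the first time that $F(X)\le-l$ or $|X|\ge m$. By It\^o's formula, $\E[F(X(t\wedge\tau))]\ge F(x)-n^2K_mt$. Since $F\le C(1+\tr)$, it follows from (\ref{2.3}) that
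\[
\P\{\tau\le t,\ F(X(\tau))\le-l\}\le C(x,m,t)/l.
\]
Let $l\to\infty$ and then $m\to\infty$. \qed

\section{Pathwise uniqueness: Regular points}

The argument of this section does not use the matrix structure. Let $E$ be a closed subset of $\R^p$, and consider $E$-valued solutions of
\begin{equation}\label{3.1}
dx(t)=\sigma(x(t))dB(t)+b(x(t))dt+\int_Ug(x(t-),u)N(dt,du),
\end{equation}
where $\{B(t)\}$ is now a Brownian motion of any finite dimension. We assume that $\sigma$ is continuous and that $b$ and $g$ satisfy (2.b,c) on $E$.

Call $z\in E$ \textit{regular} if there is $r>0$ such that, on $E_r=\{x\in E:|x-z|\le r\}$, either $\sigma$ is Lipschitz or the following holds. There are a constant $K$ and a function $y\in C_c^\infty(\R^p)$, non-negative on $E_r$, such that on $E_r$:
\begin{itemize}
\item[(3.a)] $|\sigma(x)-\sigma(x')|\le K|x-x'|+K|\sqrt{y(x)}-\sqrt{y(x')}|$;
\item[(3.b)] $\sigma(x)^\top\nabla y(x)=\sqrt{y(x)}\,a(x)$, where $a$ is Lipschitz and $|a|\ge1/K$;
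\item[(3.c)] $\sigma\sigma^\top$ is Lipschitz.
\end{itemize}
No condition is placed on the size of the drift at $\{y=0\}$.

The process $y(x(t))$ solves a square root equation in which the direction $a$ of the noise depends on the whole solution. Two copies of it therefore have different noises even when they are equal, and the local time of their difference need not vanish. The next lemma controls this by smoothing the absolute value at a scale proportional to the sum of the two copies. We write $|A|_\tau$ for the total variation of a process $A$ on $[0,\tau]$.

\begin{lemma}\label{l3.1}
Let $0<\eps,t\le1$ and let $\tau\le t$ be a stopping time. Suppose that
\[
dY_i(s)=\sqrt{Y_i(s)}\,a_i(s)\cdot dB(s)+dA_i(s),\qquad s\le\tau,\ i=1,2,
\]
with $Y_1(0)=Y_2(0)\in[0,K]$. Assume that $0\le Y_i\le K$, $|a_i|\le K$ and $|a_1-a_2|\le K\eps$ on $[0,\tau)$, and that
\[
\E[|A_i|_\tau]\le Kt,\qquad\E[|A_1-A_2|_\tau]\le K\eps t.
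\]
Then $\E[|Y_1(\tau)-Y_2(\tau)|]\le C\eps\sqrt t$, where $C$ depends only on $K$.
\end{lemma}

\proof Put $v=Y_1-Y_2$ and $w=Y_1+Y_2$. Their noise coefficients are $h=\sqrt{Y_1}a_1-\sqrt{Y_2}a_2$ and $l=\sqrt{Y_1}a_1+\sqrt{Y_2}a_2$. On $[0,\tau)$ we have $|v|\le w$ and, with $0/0=0$,
\[
|h|^2\le C(v^2/w+\eps^2w),\qquad|l|^2\le Cw.
\]
Let $\kappa=\eps\sqrt t$, and for $\eta>0$ let $\psi=(v^2+\kappa^2w^2+\eta^2)^{1/2}$. The second order term in It\^o's formula for $\psi$ is
\[
\frac{\kappa^2|wh-vl|^2}{2\psi^3}+\frac{\eta^2(|h|^2+\kappa^2|l|^2)}{2\psi^3}.
\]
Since $|v|\le\psi$ and $\kappa w\le\psi$, the first fraction is at most
\[
C\kappa^2(v^2w+\eps^2w^3)\psi^{-3}\le C(\kappa+\eps^2/\kappa).
\]
The second fraction is at most $C\eta^2(|v|+\eps^2w)\psi^{-3}$. It is therefore bounded uniformly in $\eta$, and it tends to zero pointwise as $\eta\to0$.

The finite variation parts, jumps included, change $\psi$ by at most $|A_1-A_2|_\tau+\kappa|A_1+A_2|_\tau$. The stochastic integral has a bounded integrand. Taking expectations and letting $\eta\to0$, we obtain
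\[
\E[|v(\tau)|]\le2K\kappa+K\eps t+2K\kappa t+C(\kappa+\eps^2/\kappa)t\le C\eps\sqrt t .
\]
\qed

\begin{theorem}\label{t3.2}
Let $\{x_1(t)\}$ and $\{x_2(t)\}$ be solutions of (\ref{3.1}) with the same initial value, and let $T=\inf\{t\ge0:x_1(t)\ne x_2(t)\}$. Then, almost surely on $\{T<\infty\}$, we have $x_1(T)=x_2(T)$ and this point is not regular.
\end{theorem}

\proof On $\{0<T<\infty\}$ the two solutions have the same left limit at $T$, hence the same jump. So $x_1(T)=x_2(T)$ on $\{T<\infty\}$.

Suppose that this point is regular with positive probability. By a countable covering, there are $z$ and $r$ as in the definition such that the event $\{T<\infty,\,|x_1(T)-z|<r/2\}$ has positive probability. We condition on this event, which belongs to $\mathscr F_T$, and shift time by $T$. Thus we may assume that $T=0$ and $|x_1(0)-z|<r/2$ almost surely.

Let $\zeta=x_1-x_2$, and let $\tau_*>0$ be the first time one of the solutions leaves $E_r$. For $0<\eps,t\le1$ put
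\[
\tau_\eps=\inf\{s\ge0:|\zeta(s)|>\eps\},\qquad\tau=t\wedge\tau_*\wedge\tau_\eps.
\]
We shall prove that
\begin{equation}\label{3.2}
\P\{|\zeta(\tau)|\ge\eps\}\le Ct^{1/3},
\end{equation}
with $C$ independent of $\eps$ and $t$. Since $T=0$, we have $\tau_\eps\to0$ almost surely as $\eps\to0$, so the left hand side tends to one. For small $t$ this is a contradiction.

Write $\zeta=L+D$, where $L$ is the Brownian integral. By (2.b), $\E[|D|_\tau]\le C\eps t$. Let $\<L\>$ denote the sum of the quadratic variations of the coordinates of $L$. Stopping when $\<L\>$ reaches $\ell^2$ gives, for any $\ell>0$,
\begin{equation}\label{3.3}
\P\{|\zeta(\tau)|\ge\eps\}\le Ct+4\ell^2\eps^{-2}+\P\{\<L\>_\tau>\ell^2\}.
\end{equation}
If $\sigma$ is Lipschitz on $E_r$, then $\<L\>_\tau\le C\eps^2t$ and (\ref{3.2}) follows.

In the other case let $Y_i=y(x_i)$ and $a_i=a(x_i)$. By It\^o's formula and (3.b), $dY_i=\sqrt{Y_i}\,a_i\cdot dB+dA_i$ up to time $\tau$, where
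\[
dA_i=\Big[\nabla y\cdot b+\tfrac12\tr(\sigma\sigma^\top\nabla^2y)\Big](x_i)\,ds+\int_U[y(x_i+g(x_i,u))-y(x_i)]N(ds,du)
\]
and $x_i$ stands for $x_i(s-)$. The function in the first bracket is Lipschitz on $E_r$ by (3.c). For the jumps we have
\[
|y(x+g)-y(x)-y(x'+g')+y(x')|\le C|g||x-x'|+C|g-g'|.
\]
Hence the hypotheses of Lemma~\ref{l3.1} hold. Let $M=\int(\sqrt{Y_1}a_1-\sqrt{Y_2}a_2)\cdot dB$. Since $M=Y_1-Y_2-(A_1-A_2)$, the lemma gives $\E[|M(\tau)|]\le C\eps\sqrt t$.

We next use the weak type inequality of Burkholder (1966), whose proof is short here. For $q>0$ let $\theta$ be the minimum of $\tau$ and the first time that $|M|=q$. Then $\P\{\theta<\tau\}\le q^{-1}\E[|M(\tau)|]$ and $\E[\<M\>_\theta]=\E[M(\theta)^2]\le q\E[|M(\tau)|]$. Therefore
\begin{equation}\label{3.4}
\P\{\<M\>_\tau>q^2\}\le2q^{-1}\E[|M(\tau)|]\le C\eps\sqrt t/q.
\end{equation}

Because $|a_1|\ge1/K$ and $|a_1-a_2|\le C\eps$, on $[0,\tau)$ we have
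\[
|\sqrt{Y_1}-\sqrt{Y_2}|\le K|\sqrt{Y_1}a_1-\sqrt{Y_2}a_2|+C\eps.
\]
By (3.a) it follows that $\<L\>_\tau\le C_1(\eps^2t+\<M\>_\tau)$ for a constant $C_1$. Take $q=\eps t^{1/6}$ in (\ref{3.4}) and $\ell^2=2C_1q^2$ in (\ref{3.3}). This gives (\ref{3.2}). \qed

\section{Strong solutions}

We now return to the cone. We first treat initial matrices of rank at least $n-1$, and then arbitrary ones.

\begin{theorem}\label{t4.1}
Suppose that conditions (2.a,b,c) hold and $\rank x\ge n-1$. Then (\ref{2.1}) has a pathwise unique strong solution.
\end{theorem}

\proof Equation (\ref{2.1}) is of the form (\ref{3.1}), with $E=\S_+$ and $\sigma(x)W=\sqrt xWQ+Q^\top W^\top\sqrt x$. By Propositions~\ref{p2.1} and~\ref{p2.2} and Theorem~\ref{t3.2}, it suffices to show that each $z\in\S_+$ of rank at least $n-1$ is regular. If $z$ is non-singular, $\sigma$ is smooth near $z$.

Let $\rank z=n-1$. In a neighborhood of $z$ in $\S$, the smallest eigenvalue $y(x)$ is simple. So $y(x)$ and its eigenprojection $P(x)$ are smooth, and $\nabla y=P$. We extend $y$ to $\S$ by a cutoff. For $x\in\S_+$ near $z$,
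\[
\sqrt x=\sqrt{y(x)}\,P(x)+R(x),
\]
where $R$ is smooth and $PR=RP=0$. This gives (3.a). Next,
\[
\<\nabla y(x),\sigma(x)W\>=2\sqrt{y(x)}\,\<P(x)Q^\top,W\>.
\]
So (3.b) holds with $a=2PQ^\top$, which is bounded away from zero because $Q$ is non-singular. Finally $\sigma\sigma^\top$ is linear in $x$, which gives (3.c). \qed

At a matrix of lower rank the argument of Section~3 does not apply. We use instead the squared Hellinger distance
\[
H(x,y)=|\sqrt x-\sqrt y|^2=\tr x+\tr y-2\tr(\sqrt x\sqrt y),\qquad x,y\in\S_+ .
\]
By the concavity theorem of Lieb (1973), $H$ is jointly convex.

\begin{lemma}\label{l4.2}
Let $x,y,c\in\S_+$ and let $a$ be an $n\times n$ matrix. Then:
\begin{itemize}
\item[(i)] $H(x+c,y+c)\le H(x,y)$;
\item[(ii)] $H(axa^\top,aya^\top)\le\|a\|^2H(x,y)$;
\item[(iii)] if $W$ is a random matrix with the same law as $W^\top$, then
\[
\E\big[H\big((\sqrt x+W)^\top(\sqrt x+W),\,(\sqrt y+W)^\top(\sqrt y+W)\big)\big]\le H(x,y).
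\]
\end{itemize}
\end{lemma}

\proof The function $H$ is convex and homogeneous of degree one, hence subadditive. This gives (i).

For (ii) we may assume $\|a\|\le1$. Then $a$ is the upper left block of an orthogonal $2n\times2n$ matrix $O$. The matrices $O(x\oplus0)O^\top$ and $O(y\oplus0)O^\top$ have $H$-distance $H(x,y)$. Averaging each with its conjugate by $I\oplus(-I)$ removes the off-diagonal blocks and, by convexity, does not increase $H$. Since $H$ is additive over diagonal blocks, (ii) follows.

For (iii) we use the inequality of Araki and Yamagami (1981) in the form given by Kittaneh (1986): for square matrices $p$ and $q$,
\begin{equation}\label{4.1}
H(p^\top p,q^\top q)+H(pp^\top,qq^\top)\le2|p-q|^2.
\end{equation}
This is (\ref{2.2}) for $f(\lambda)=|\lambda|$ and the symmetric matrices
$\left(\begin{smallmatrix}0&p\\p^\top&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&q\\q^\top&0\end{smallmatrix}\right)$.
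Take $p=\sqrt x+W$ and $q=\sqrt y+W$. The right hand side of (\ref{4.1}) is then $2H(x,y)$. The pair $(p^\top,q^\top)$ has the same law as $(p,q)$, so the two terms on the left have the same expectation. \qed

Let $c\in\S$ with $c-nI\in\S_+$, and let $\beta$ be an $n\times n$ matrix. Let $\{J(t)\}$ be a pure jump L\'evy process with increments in $\S_+$ and finite mean, independent of $B$. The equation
\begin{align}\label{4.2}
dX(t)={}&\sqrt{X(t)}\,dB(t)+dB(t)^\top\sqrt{X(t)}\nonumber\\
&+[c+\beta X(t)+X(t)\beta^\top]dt+dJ(t)
\end{align}
is a case of (\ref{2.1}) satisfying (2.a,b,c).

\begin{theorem}\label{t4.3}
Equation (\ref{4.2}) has a pathwise unique strong solution for every initial value in $\S_+$. The solutions started from $x$ and $x'$ satisfy
\begin{equation}\label{4.3}
\E[H(X(t),X'(t))]\le e^{2\|\beta\|t}H(x,x'),\qquad t\ge0.
\end{equation}
\end{theorem}

\proof By Proposition~\ref{p2.1} it is enough to prove (\ref{4.3}) for any two solutions driven by the same $(B,J)$.

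\textit{Step 1.} Suppose that $x$ and $x'$ are non-singular. For $h>0$ let $W_j$ and $J_j$ be the increments of $B$ and $J$ over $(jh,jh+h]$. Define $X_0=x$ and
\[
X_{j+1}=e^{h\beta}(\sqrt{X_j}+W_j)^\top(\sqrt{X_j}+W_j)e^{h\beta^\top}+h(c-nI)+J_j.
\]
Define $X'_j$ from $x'$ in the same way. Both chains stay in $\S_+$, and Lemma~\ref{l4.2} gives
\[
\E[H(X_j,X'_j)]\le e^{2\|\beta\|jh}H(x,x').
\]

Let $\mathcal T_h$ be the transition operator of the pair. Note that $\E[W_j^\top W_j]=nhI$. By Taylor's formula, for smooth $f$ with compact support, $h^{-1}(\mathcal T_hf-f)$ converges locally uniformly to the generator of a pair of solutions of (\ref{4.2}) with common noise, applied to $f$. Moreover $e^{-Cjh}(1+\tr X_j+\tr X_j')$ is a supermartingale for suitable $C$, which gives compact containment.

Hence the processes $(X_{[t/h]},X'_{[t/h]})$ are tight as $h\to0$, and every limit solves the martingale problem of the pair; see Ethier and Kurtz (1986, Sections~3.9 and~4.8). By Theorem~\ref{t4.1} that problem has only one solution. It has no fixed times of discontinuity, so Fatou's lemma gives (\ref{4.3}).

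\textit{Step 2.} We show that any solution is non-singular almost surely at almost every time. Let $f_\eta(x)=\eta\log\det(I+x/\eta)$. Then $0\le f_\eta(x)\le\tr x$ and $f_\eta\to0$ pointwise as $\eta\to0$. Let $\lambda_i$ and $v_i$ be the eigenvalues and eigenvectors of $x$, and put $r_i=\eta/(\lambda_i+\eta)$. With $b(x)=c+\beta x+x\beta^\top$ we have
\[
A_0f_\eta(x)+\<\nabla f_\eta(x),b(x)\>=\sum_ir_i\Big[v_i^\top b(x)v_i-\sum_j(1-r_j)-(1-r_i)\Big].
\]
This is bounded by $C(1+|x|)$. As $\eta\to0$ it converges to
\[
\sum_{i:\lambda_i=0}(v_i^\top cv_i-\rank x)\ge1_{\{\det x=0\}}.
\]
Jumps do not decrease $f_\eta$. By It\^o's formula, (\ref{2.3}) and dominated convergence, $\E\int_0^t1_{\{\det X(s)=0\}}ds=0$.

\textit{Step 3.} Let $x$ and $x'$ be arbitrary. By Step~2 there are times $s\downarrow0$ at which $X(s)$ and $X'(s)$ are almost surely non-singular. Conditioning on $\mathscr F_s$ and using Step~1, we get
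\[
\E[H(X(t),X'(t))]\le e^{2\|\beta\|t}\,\E[H(X(s),X'(s))],\qquad s<t.
\]
By right continuity, (\ref{2.3}) and Scheff\'e's lemma, $\tr X(s)\to\tr x$ and $\tr X'(s)\to\tr x'$ in $L^1$. Since $H(y,y')\le\tr y+\tr y'$, the last expectation converges to $H(x,x')$. \qed

\section{Non-existence of strong solutions}

Here we take $\delta=k$ in (\ref{1.1}), where $k<n$ is a positive integer, and write $m=n-k$. By uniqueness in law, a solution started from a matrix of rank at most $k$ has the law of $V^\top V$ for a $k\times n$ Brownian matrix $V$. If $V(0)$ has rank $k$, so does $V(t)$ for all $t$, because $VV^\top$ is a Wishart process of size $k$ with parameter $n\ge k+1$.

Let $\mathcal M$ be the manifold of matrices in $\S_+$ of rank $k$. By (\ref{2.2}) the square root is locally Lipschitz on $\mathcal M$. So from each point of $\mathcal M$ there is a pathwise unique strong solution, and it stays in $\mathcal M$. We denote by $\xi$ a random matrix with the law at time one of the solution started from zero.

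For $x\in\mathcal M$ let $\Pi$ be the orthogonal projection on the range of $x$, and let $G$ be the pseudo-inverse of $\sqrt x$. Primes indicate the same objects for $x'$. Along a solution in $\mathcal M$,
\begin{equation}\label{5.1}
d\Pi=G\,dB\,(I-\Pi)+(I-\Pi)\,dB^\top G+\big[|G|^2(I-\Pi)-mG^2\big]dt.
\end{equation}
To check this at a point $x$, use blocks with respect to the range and the kernel of $x$. For $y\in\mathcal M$ near $x$ put $\Theta=y_{11}^{-1}y_{12}$. The projection on the range of $y$ is
\[
\begin{pmatrix}I-\Theta\Theta^\top&\Theta\\\Theta^\top&\Theta^\top\Theta\end{pmatrix}+O(|\Theta|^3).
\]
At $x$ the process $\Theta$ has noise $G\,dB_{12}$. Its drift is zero, since $dX_{11}$ and $dX_{12}$ are uncorrelated there. This gives (\ref{5.1}).

Fix $\gamma=3/25$. For two solutions in $\mathcal M$ with the same noise, define
\[
\Psi(t)=\Big(\frac{\Pi(t)-\Pi'(t)}{\sqrt2},\ \frac{\sqrt\gamma}{nt}\,\Pi(t)[X(t)-X'(t)]\Pi(t)\Big),\qquad\Phi(t)=|\Psi(t)|^2.
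\]
At time one and in the state $(x,x')$, let $\Psi$ have drift $\beta$ and noise $\Lambda\,dB$. From now on $W$ is an $n\times n$ matrix of independent standard normal variables. For $x\ne x'$ put
\begin{equation}\label{5.2}
h_1(x,x')=\frac{4\E[\<\Psi,\Lambda W\>^2]}{|\Psi|^4},\qquad
h(x,x')=\frac{2\<\Psi,\beta\>+\E[|\Lambda W|^2]}{|\Psi|^2}-\frac12h_1(x,x').
\end{equation}
By It\^o's formula and scaling, $\log\Phi(t)$ has drift $t^{-1}h(X(t)/t,X'(t)/t)$. Its quadratic variation has density $t^{-1}h_1(X(t)/t,X'(t)/t)$.

\begin{lemma}\label{l5.1}
Let $\rho=1+|x|+|x'|+|G|^2+|G'|^2$. There are an absolute constant $p$ and a constant $C=C(n)$ such that
\[
|x-x'|\le C\rho|\Psi|,\qquad|h(x,x')|+h_1(x,x')\le C\rho^p.
\]
If $x$ and $x'$ tend to $z\in\mathcal M$ and $(x-x')/|x-x'|\to\Delta$, then $h(x,x')\to h_0(z,\Delta)$. Here $h_0$ is given by (\ref{5.2}) with $\Psi$, $\beta$ and $\Lambda$ replaced by their linearizations in the direction $\Delta$.
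\end{lemma}

\proof Since $x=\Pi x\Pi$ and $x'=\Pi'x'\Pi'$, we have $|x-x'|\le|\Pi(x-x')\Pi|+2|x'||\Pi-\Pi'|$. This is the first bound.

By (\ref{1.1}), (\ref{5.1}) and the product rule, $\beta$ and $\Lambda$ are sums of products of bounded length of the matrices $x,\sqrt x,\Pi,G$, their primed versions and traces of such products. Each term contains one of the factors $x-x'$, $\sqrt x-\sqrt{x'}$, $\Pi-\Pi'$ or $G-G'$. By (\ref{2.2}) these factors have norm at most $C\rho^2|x-x'|$. The second bound follows.

Finally $\Psi$, $\beta$ and $\Lambda$ are smooth on $\mathcal M\times\mathcal M$ and vanish on the diagonal. The expressions in (\ref{5.2}) do not change when all three are divided by $|x-x'|$. This gives the limit. \qed

Let $h_*(z)$ be the minimum of $h_0(z,\Delta)$ over the unit tangent vectors $\Delta$ of $\mathcal M$ at $z$.

\begin{lemma}\label{l5.2}
For each $k\ge4$ we have $\E[h_*(\xi)]>0$ for all sufficiently large $n$.
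\end{lemma}

\proof Use blocks with respect to the range and the kernel of $z$. Write $z=\Sigma\oplus0$, and identify $G$ with $\Sigma^{-1/2}$. A tangent vector is described by a symmetric $k\times k$ matrix $Y$ and a $k\times m$ matrix $T$. Let $R$ solve $\Sigma^{1/2}R+R\Sigma^{1/2}=Y$. The derivatives of $x$, $\sqrt x$, $\Pi$ and $G$ in this direction are
\begin{gather*}
\Delta=\begin{pmatrix}Y&\Sigma T\\T^\top\Sigma&0\end{pmatrix},\qquad
S=\begin{pmatrix}R&\Sigma^{1/2}T\\T^\top\Sigma^{1/2}&0\end{pmatrix},\\
\dot\Pi=\begin{pmatrix}0&T\\T^\top&0\end{pmatrix},\qquad
\dot G=\begin{pmatrix}-GRG&GT\\T^\top G&0\end{pmatrix}.
\end{gather*}
We write $\{a\}=a+a^\top$. For a standard Gaussian matrix $w$ of compatible size,
\begin{equation}\label{5.3}
\E[|awb|^2]=|a|^2|b|^2,\qquad\E[|\{awb\}|^2]=2|a|^2|b|^2+2|ba|^2.
\end{equation}

\textit{The first component.} Differentiate (\ref{5.1}). The noise of $\dot\Pi$, evaluated at $W$, has the blocks
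\[
(11):\ -\{GW_{12}T^\top\},\qquad(22):\ \{T^\top GW_{12}\},
\]
\[
(12):\ GTW_{22}-GW_{11}T-GRGW_{12}.
\]
The $(12)$ block of its drift is $-|G|^2T-mG^2T$. By (\ref{5.3}), the drift of $|\dot\Pi|^2/2=|T|^2$ is
\begin{align*}
D_1={}&-2|G|^2|T|^2-2m|GT|^2+\big(m|GT|^2+|G|^2|T|^2+m|GRG|^2\big)\\
&+\big(|G|^2|T|^2+|GT|^2\big)+(m+1)|GT|^2\\
={}&m|GRG|^2+2|GT|^2 .
\end{align*}

\textit{The second component.} We have $d\Delta=\{S\,dB\}$. By (\ref{5.1}) and the product rule, the noise of $\Pi\Delta\Pi$ has $(22)$ block zero and
\[
(11):\ \{RW_{11}+\Sigma^{1/2}TW_{21}+\Sigma TW_{12}^\top G\},\qquad(12):\ YGW_{12}.
\]
The $(11)$ block of its drift is $m\{RG-YG^2\}$. Here $RG$ comes from the covariation of $\Delta$ and $\Pi$, and $YG^2$ from the drift of $\Pi$. So the drift of $|\Pi\Delta\Pi|^2=|Y|^2$ is
\begin{align*}
D_2={}&4m\<Y,RG\>-2m|YG|^2+2(k+1)|R|^2\\
&+2(k+2)|\Sigma^{1/2}T|^2+2|G|^2|\Sigma T|^2 .
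\end{align*}

\textit{The estimate.} Put $Z=Y/n$ and $\phi=|T|^2+\gamma|Z|^2$. Taking into account the factor $1/t$ in $\Psi$, we find
\begin{equation}\label{5.4}
h_0=\frac{D_1+\gamma n^{-2}D_2-2\gamma|Z|^2}{\phi}-\frac{\E[L(W)^2]}{2\phi^2},
\end{equation}
where
\begin{align*}
L(W)={}&2\<T,\,GTW_{22}-GW_{11}T-GRGW_{12}\>\\
&+4\gamma n^{-2}\<Y,\,RW_{11}+\Sigma^{1/2}TW_{21}+\Sigma TW_{12}^\top G\>.
\end{align*}

Fix $k$, and suppose that $\|\Sigma/n-I\|\le\eta$. Let $o$ denote quantities that tend to zero as $\eta\to0$ and $n\to\infty$, uniformly in $(Y,T)$. Constants below depend only on $k$. We have $\sqrt nG=I+O(\eta)$ and $2R/\sqrt n=Z+O(\eta|Z|)$. Hence
\begin{align*}
D_1&=(1/4+o)|Z|^2+(2+o)|T|^2/n,\\
n^{-2}D_2&=o\,|Z|^2+(4k+4+o)|T|^2/n,\\
(n\E[L(W)^2])^{1/2}&\le(\sqrt8+o)|T|^2+C|Z|\sqrt\phi .
\end{align*}
In the second line the first two terms of $D_2$ cancel to leading order. In the third line we used that the terms $GTW_{22}$ and $GW_{11}T$ together contribute a variance of at most $8\|G\|^2|T|^4$.

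For small $\eta$ and large $n$ the third line gives $n\E[L(W)^2]\le8.2\,\phi^2+C|Z|^2\phi$. Now $1/4-2\gamma=0.01$, and $2+\gamma(4k+4)\ge4.4$ for $k\ge4$. By (\ref{5.4}),
\[
\phi h_0\ge(0.01+o-C/n)|Z|^2+\frac{4.4+o}{n}|T|^2-\frac{4.1}n\phi .
\]
So we can fix $\eta>0$ such that, for all large $n$, we have $h_*(z)\ge1/(5n)$ whenever $\|\Sigma/n-I\|\le\eta$.

For general $z$, the same formulas and $|R|\le\|G\||Y|/2$ give $|h_*(z)|\le C\omega^q$. Here $\omega=\|\Sigma/n\|+\|n\Sigma^{-1}\|$ and $q$ is an absolute constant. For $z=\xi$, the eigenvalues of $\Sigma$ are those of $VV^\top$, where $V$ is a $k\times n$ standard Gaussian matrix. The diagonal entries of $VV^\top$ are $\chi^2_n$ variables, and those of its inverse are reciprocals of $\chi^2_{m+1}$ variables. Thus $\E[\omega^{2q}]$ is bounded for large $n$. Also $\P\{\|\Sigma/n-I\|>\eta\}$ decays exponentially in $n$. By the Cauchy--Schwarz inequality, $\E[h_*(\xi)]$ is at least $1/(5n)$ minus an exponentially small term. \qed

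\begin{theorem}\label{t5.3}
For each integer $k\ge4$ there is $n_0(k)$ such that the following holds for $n\ge n_0(k)$. Equation (\ref{1.1}) with $\delta=k$ and $x=0$ has a weak solution that is unique in law, but pathwise uniqueness fails and there is no strong solution.
\end{theorem}

\proof Take $n$ so large that Lemma~\ref{l5.2} applies and the pseudo-inverse of $\xi$ has a finite moment of order $2p$, with $p$ as in Lemma~\ref{l5.1}. Let $X(1)$ and $X'(1)$ be independent copies of $\xi$, independent of $B$. Continue both for $t\ge1$ as solutions of (\ref{1.1}) driven by $B$. Then $X(t)/t$ and $X'(t)/t$ have the law of $\xi$ for every $t\ge1$. In particular $\sup_{t\ge1}\E[\Phi(t)]<\infty$.

The difference $\tr X(1)-\tr X'(1)$ has a bounded density, so the first bound of Lemma~\ref{l5.1} shows that $\log\Phi(1)$ is integrable. By the second bound, $h$ and $h_1$ evaluated at $(X(t)/t,X'(t)/t)$ are bounded in $L^2$. Hence $\Phi$ never vanishes, the martingale part of $\log\Phi$ is square integrable on bounded intervals, and
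\begin{equation}\label{5.5}
\E[\log\Phi(t)]=\E[\log\Phi(1)]+\int_1^t\E\big[h(X(s)/s,X'(s)/s)\big]\frac{ds}s .
\end{equation}

Suppose that pathwise uniqueness holds from zero. For $\eps>0$, the processes $\eps X(1+t/\eps)$ and $\eps X'(1+t/\eps)$ solve (\ref{1.1}) with a common Brownian motion. Their initial values tend to zero as $\eps\to0$. The coefficients are continuous and have linear growth. So these pairs, together with their noise, are tight, and every limit is a pair of solutions from zero with a common noise. The two components of the limit coincide by assumption. It follows that $(X(s)/s,X'(s)/s)$ converges in law to $(\xi,\xi)$ as $s\to\infty$.

By Lemma~\ref{l5.1}, the Skorokhod representation, uniform integrability and Lemma~\ref{l5.2},
\[
\liminf_{s\to\infty}\E\big[h(X(s)/s,X'(s)/s)\big]\ge\E[h_*(\xi)]>0.
\]
Then (\ref{5.5}) gives $\E[\log\Phi(t)]\to\infty$. This contradicts the bound on $\E[\Phi(t)]$, so pathwise uniqueness fails.

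Finally, set the coefficients of (\ref{1.1}) equal to zero outside $\S_+$. A continuous solution started in $\S_+$ cannot leave it, so the extended equation has the same solutions. By a theorem of Cherny (2002), uniqueness in law and the existence of a strong solution together imply pathwise uniqueness. Hence there is no strong solution. \qed

\section{Applications}

We begin with the matrix analogue of the CBI-equation of Fu and Li (2010). Let $Q$ be non-singular, and let $c\in\S$ satisfy $c-(n-1)Q^\top Q\in\S_+$. Let $\Gamma:\S\to\S$ be linear, with $v^\top\Gamma(x)v\ge0$ whenever $x\in\S_+$ and $xv=0$. Let $\nu_0$ and $\nu_1$ be $\sigma$-finite measures on $\S_+\setminus\{0\}$, and let $\theta:\S_+\to\S_+$ be a Borel map such that
\[
\int|z||\theta(z)|\nu_0(dz)+\int|z|\nu_1(dz)<\infty .
\]
Take Poisson random measures $N_0$ and $N_1$ with intensities $ds\,\nu_0(dz)\,du$ and $ds\,\nu_1(dz)$, independent of each other and of $B$. Consider
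\begin{align}\label{6.1}
dX(t)={}&\sqrt{X(t)}\,dB(t)Q+Q^\top dB(t)^\top\sqrt{X(t)}+[c+\Gamma(X(t))]dt\nonumber\\
&+\int\!\!\int_0^{\<X(t-),\theta(z)\>}z\,N_0(dt,dz,du)+\int z\,N_1(dt,dz).
\end{align}
No compensated jumps are needed, because for $n\ge2$ the jumps of an affine process on $\S_+$ have finite variation; see Mayerhofer (2012). By this result and the characterization in Cuchiero \textit{et al.}\ (2011), equation (\ref{6.1}) describes every conservative affine process on $\S_+$ whose diffusion parameter is non-singular and whose jump measures have finite first moments.

\begin{corollary}\label{c6.1}
Equation (\ref{6.1}) has a pathwise unique strong solution for every initial value of rank at least $n-1$.
\end{corollary}

\proof Combine $N_0$ and $N_1$ into one Poisson random measure. Conditions (2.a,c) are immediate. Condition (2.b) follows from
\[
\int|z||\<x-y,\theta(z)\>|\nu_0(dz)\le C|x-y|.
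\]
Apply Theorem~\ref{t4.1}. \qed

For the Wishart equation itself, Theorems~\ref{t4.1} and~\ref{t4.3} and the remarks at the start of Section~5 give the following.

\begin{corollary}\label{c6.2}
Suppose that (\ref{1.1}) has a weak solution. If $\delta\ge n$ or $\rank x\ge\min(\delta,n-1)$, the solution is strong and pathwise unique.
\end{corollary}

By Theorem~\ref{t5.3}, the hypothesis in the second sentence cannot be omitted. It would be interesting to know whether it can be omitted when $\delta\ge n-1$.

We end with the equation on the ball.

\begin{theorem}\label{t6.3}
For every $c\ge0$ and every initial point in the closed unit ball of $\R^n$, equation (\ref{1.2}) has a pathwise unique strong solution in the ball.
\end{theorem}

\proof Extend the noise coefficient by zero outside the ball. The coefficients are continuous, so there is a weak solution. It stays in the ball, because $|x(t)|$ is non-increasing outside. Interior points are regular. Near a boundary point take $y(x)=1-|x|^2$. Then $\sigma=\sqrt{2y}\,I$, and (3.a,b,c) hold with $a(x)=-2\sqrt2\,x$. So every point is regular, and Theorem~\ref{t3.2} gives pathwise uniqueness. \qed

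\section*{References}
{\small\parindent0pt\parskip3pt

Araki, H. and Yamagami, S. (1981). An inequality for Hilbert--Schmidt norm. \textit{Comm. Math. Phys.} \textbf{81}, 89--96.

Barczy, M., Li, Z. and Pap, G. (2015a). Stochastic differential equation with jumps for multi-type continuous state and continuous time branching processes with immigration. \textit{ALEA} \textbf{12}, 129--169.

Barczy, M., Li, Z. and Pap, G. (2015b). Yamada--Watanabe results for stochastic differential equations with jumps. \textit{Int. J. Stoch. Anal.}, Article 460472.

Baxendale, P.H. and Stroock, D.W. (1988). Large deviations and stochastic flows of diffeomorphisms. \textit{Probab. Theory Related Fields} \textbf{80}, 169--215.

Bru, M.-F. (1991). Wishart processes. \textit{J. Theoret. Probab.} \textbf{4}, 725--751.

Burkholder, D.L. (1966). Martingale transforms. \textit{Ann. Math. Statist.} \textbf{37}, 1494--1504.

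Cherny, A.S. (2002). On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \textit{Theory Probab. Appl.} \textbf{46}, 406--419.

Cuchiero, C., Filipovi\'c, D., Mayerhofer, E. and Teichmann, J. (2011). Affine processes on positive semidefinite matrices. \textit{Ann. Appl. Probab.} \textbf{21}, 397--463.

Dawson, D.A. and Li, Z. (2006). Skew convolution semigroups and affine Markov processes. \textit{Ann. Probab.} \textbf{34}, 1103--1142.

DeBlassie, D. (2004). Uniqueness for diffusions degenerating at the boundary of a smooth bounded set. \textit{Ann. Probab.} \textbf{32}, 3167--3190.

Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes: Characterization and Convergence}. Wiley.

Fu, Z. and Li, Z. (2010). Stochastic equations of non-negative processes with jumps. \textit{Stochastic Process. Appl.} \textbf{120}, 306--330.

Graczyk, P. and Ma\l ecki, J. (2013). Multidimensional Yamada--Watanabe theorem and its applications to particle systems. \textit{J. Math. Phys.} \textbf{54}, 021503.

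Graczyk, P., Ma\l ecki, J. and Mayerhofer, E. (2018). A characterization of Wishart processes and Wishart distributions. \textit{Stochastic Process. Appl.} \textbf{128}, 1386--1404.

Ikeda, N. and Watanabe, S. (1989). \textit{Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland.

Kittaneh, F. (1986). Inequalities for the Schatten $p$-norm IV. \textit{Comm. Math. Phys.} \textbf{106}, 581--585.

Kurtz, T.G. (2011). Equivalence of stochastic equations and martingale problems. In \textit{Stochastic Analysis 2010}, 113--130. Springer.

Larsson, M. and Pulido, S. (2017). Polynomial diffusions on compact quadric sets. \textit{Stochastic Process. Appl.} \textbf{127}, 901--926.

Li, Z. and Mytnik, L. (2011). Strong solutions for stochastic differential equations with jumps. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47}, 1055--1067.

Lieb, E.H. (1973). Convex trace functions and the Wigner--Yanase--Dyson conjecture. \textit{Adv. Math.} \textbf{11}, 267--288.

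Mayerhofer, E. (2012). Affine processes on positive semidefinite $d\times d$ matrices have jumps of finite variation in dimension $d>1$. \textit{Stochastic Process. Appl.} \textbf{122}, 3445--3459.

Mayerhofer, E., Pfaffel, O. and Stelzer, R. (2011). On strong solutions for positive definite jump diffusions. \textit{Stochastic Process. Appl.} \textbf{121}, 2072--2086.

Swart, J.M. (2002). Pathwise uniqueness for a SDE with non-Lipschitz coefficients. \textit{Stochastic Process. Appl.} \textbf{98}, 131--149.

Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. \textit{J. Math. Kyoto Univ.} \textbf{11}, 155--167.
\par}

\end{document}
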